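\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\LPF}{\mathit{LPF}}
\newcommand{\src}{\mathit{src}}
\newcommand{\Ot}{\tilde O}

\title{Near-Optimal Time-Space Trade-offs for\\ LZ77 Parsing and Substring Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to compute the exact LZ77 parse and the substring complexity of a read-only text in any given working space, even one smaller than the compressed text. Let $n$ be the text length, $z$ the number of LZ77 phrases, $\delta\le z$ the substring complexity, and $b$ the number of available words.
We first give a randomized procedure that lists the irreducible values of the longest previous factor array in $\Ot(n+n\delta/b)$ time. It yields the LZ77 parse within the same bounds, and we prove that $\Omega(n+nz/(b\log n))$ time is necessary. This determines the time-space complexity of LZ77 parsing up to polylogarithmic factors. The previous trade-off was $\Ot(\min\{nz,n^2/b\})$, and near-linear time in $O(z)$ words was known only for approximate parses.
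We then compute $\delta$ deterministically, using only symbol comparisons, in $O(n^2\log n/b)$ time for every $b$. This improves the $O(n^3\log b/b^2)$ time of Bernardini et al.\ and matches their lower bound up to a factor $n^{o(1)}$, which they had left open. In the word RAM we also obtain $\Ot(n+n\delta/b+n\min\{\delta^2,n\}/b^2)$ time. In particular, both the parse and $\delta$ can be computed in near-linear time and $O(\delta)$ words.

\medskip\noindent\textbf{Keywords:} Lempel-Ziv parsing, substring complexity, time-space trade-off, irreducible values, LPF.
\end{abstract}

\section{Introduction and Related Work}

Repetitive texts, such as genome collections and version histories, shrink by orders of magnitude under dictionary compression. The standard compressor is the Lempel-Ziv parse (LZ77)~\cite{ZL77}, whose number of phrases is denoted $z$. The standard measure of compressibility is the substring complexity $\delta=\max_k d_k/k$, where $d_k$ counts the distinct substrings of length $k$~\cite{RRRS13,KNP23}. One always has $\delta\le z$. Both objects are easy to obtain from a suffix tree, but the texts of interest are often too large for one. It is therefore natural to ask how fast they can be computed from a read-only text of length $n$ with only $b$ words of working memory. Below, $\Ot$ hides factors polylogarithmic in $n$.

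\textbf{LZ77.} Very fast algorithms exist when the memory is proportional to the packed text~\cite{Ellert23,KK24}; see~\cite{EN26} for recent practical work. Other algorithms run in near-linear time and compressed space. Policriti and Prezza~\cite{PP18} use $O(r)$ words, where $r$ is the number of runs in the Burrows-Wheeler transform (BWT) of the reversed text. Nishimoto et al.~\cite{NIIBT20} use $O(z\log n\log^* n)$ words. Neither bound is $O(z)$ in general, and these methods do not apply when their index does not fit in memory. Fischer et al.~\cite{FGGK15} do reach $O(z)$ words, in $O(\epsilon^{-1}n\log n)$ time, but their parse is approximate and has up to $(1+\epsilon)z$ phrases. For arbitrary $b$, K\"arkk\"ainen et al.~\cite{KKP13} compute the exact parse in $\Ot(n^2/b)$ time. Alternatively, each phrase can be found by constant-space string matching~\cite{GS83}, in $\Ot(nz)$ time overall. It is not clear how extra memory could speed up this last method, since a phrase can be searched for only after the previous one is known.

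\textbf{Substring complexity.} Bernardini et al.~\cite{BFGP23} observed that Yao's bound for element distinctness~\cite{Yao94} forces $\Omega(n^{2-o(1)}/b)$ time for computing $\delta$ in the comparison model, and asked whether this can be matched. They achieved $O(n^3\log b/b^2)$ time in that model. In the word RAM they achieved $\Ot(n^2/b)$ time with $\Ot(b)$ words, but only for $b\ge\sqrt n$. Recently, Fischer~\cite{Fischer26} computed $\delta$ in $O(n+r\log r)$ time and $O(r)$ words, with $r$ the number of BWT runs.

\textbf{Irreducible values.} Our starting point is the way Prezza and Rosone~\cite{PR19} build compressed suffix trees in small space. They never store the longest common prefix (LCP) array. Instead, they rerun an enumeration procedure once for each block of the output, and treat small and large values separately. Large values are affordable because only \emph{irreducible} values need to be kept, and few of those are large~\cite{KMP09}. All other values follow by monotonicity. Their enumerator navigates the BWT, so it needs the BWT in memory.

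To our knowledge, the best bounds available for every memory size $b$ are thus:
\begin{itemize}
\item $\Ot(\min\{nz,\,n^2/b\})$ time for the LZ77 parse, which is $\Ot(n^{3/2})$ when $b=z=\sqrt n$;
\item $O(n^3\log b/b^2)$ time for $\delta$, which is cubic in constant space.
\end{itemize}

\paragraph{Our contributions}
We carry the scheme of~\cite{PR19} over to the longest previous factor (LPF) array, in a setting with no room for a BWT. Our enumerator visits only irreducible values, finds $b$ of them at a time, and becomes cheaper when asked only for large ones. We obtain the following results, where every algorithm uses $O(b)$ words and $1\le b\le n$ is arbitrary.

\begin{enumerate}
\item\label{c1} The exact LZ77 parse in $\Ot(n+n\delta/b)\subseteq\Ot(n+nz/b)$ time (Section~\ref{sec:lz}).
\item\label{c2} A lower bound of $\Omega(n+nz/(b\log n))$ time for any algorithm, even a randomized one, that writes the parse from left to right (Section~\ref{sec:lb}).
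\item\label{c3} All of $d_1,\dots,d_n$, and hence $\delta$, in $\Ot(n+n\delta/b+n\min\{\delta^2,n\}/b^2)$ time (Section~\ref{sec:delta}).
\item\label{c4} The same values in $O(n^2\log n/b)$ time, deterministically and in the comparison model (Section~\ref{sec:cmp}).
\end{enumerate}

Contributions (\ref{c1}) and (\ref{c2}) settle the time-space complexity of LZ77 parsing up to polylogarithmic factors. The gain over the previous trade-off is a factor $\min\{b,n/z\}$ for $b\le z$, again up to such factors. The lower bound is unconditional and uses an alphabet of size $O(z)$.

Contribution (\ref{c4}) answers the question of Bernardini et al.\ in their own model and for all $b$.

Contribution (\ref{c3}) goes below $n^2/b$ on compressible texts. Together with (\ref{c1}), it gives near-linear time in $O(\delta)$ words, and even in $O(1+\delta/\log^c n)$ words for any constant $c$ (Corollary~\ref{cor:small}).

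Algorithms (\ref{c1}) and (\ref{c3}) are Monte Carlo, and we have not optimized their logarithmic factors. When there is room for a compressed index, the methods cited above remain faster. We do not know whether the last term of (\ref{c3}) is necessary.

\section{Basic Concepts}\label{sec:basic}

Let $T[1,n]$, with $n\ge2$, be the text, and write $T[i,j)=T[i]\cdots T[j-1]$. The text is read-only and the output is a write-only stream. Working space is measured in words of $\Theta(\log n)$ bits. In the \emph{word RAM}, symbols are integers of $O(\log n)$ bits. In the \emph{comparison model}, symbols come from an ordered set and can only be compared. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$ for any fixed $c$. Logarithms are in base 2.

For $1\le i\le n$, let $\LPF[i]$ be the largest $\ell$ such that $T[i,i+\ell)$ also occurs at a position smaller than $i$; the two occurrences may overlap. When $\LPF[i]>0$, let $\src[i]$ be the smallest such position. We have $\LPF[1]=0$, and we set $\LPF[n+1]=0$. Define
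\[
E[i]=i+\LPF[i].
\]
Removing the first symbol of a repeated string leaves a repeated string, so $\LPF[i+1]\ge \LPF[i]-1$. Hence $E$ is nondecreasing, from $E[1]=1$ to $E[n+1]=n+1$.

\begin{definition}
A position $i\in[2,n+1]$, and its value $\LPF[i]$, are \emph{irreducible} if $E[i]>E[i-1]$, that is, if $\LPF[i]\ge\LPF[i-1]$.
\end{definition}

At every other position $i\ge2$ we have $\LPF[i]=\LPF[i-1]-1$.

The \emph{LZ77 parse} splits $T$ into phrases from left to right. If a phrase starts at $p$ and $\LPF[p]=0$, it is the literal $T[p]$. Otherwise it has length $\LPF[p]$, and is written as this length together with the position of an earlier occurrence, called its \emph{source}.

Let $h_k$ be the number of positions $i\in[1,n]$ with $\LPF[i]=k$. The next lemma reduces the substring complexity to this histogram, and the histogram to the irreducible positions.

\begin{lemma}\label{lem:hist}
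\emph{(i)} For $1\le k\le n$, we have $d_k=h_0+\dots+h_{k-1}-k+1$.
\emph{(ii)} For $k\ge0$, $h_k$ is the number of irreducible positions $i$ with $\LPF[i-1]\le k\le\LPF[i]$.
\end{lemma}
\begin{proof}
(i) The leftmost occurrences of length-$k$ substrings are the positions $i\le n-k+1$ with $\LPF[i]<k$. The last $k-1$ positions of $T$ also have $\LPF[i]<k$, and must be subtracted.

(ii) Let $u=\LPF[i-1]$ and $v=\LPF[i]$, and let $[\,\cdot\,]$ be the indicator of a condition. Both when $v=u-1$ and when $v\ge u$,
\[
[\,u\le k\le v\,]-[\,u=k\,]=[\,v\ge k\,]-[\,u\ge k\,].
\]
Sum over $i=2,\dots,n+1$. The right side telescopes to $0$, because $\LPF[1]=\LPF[n+1]$. On the left, the first term counts the positions in the claim and the second sums to $h_k$.
\end{proof}

\section{Matching in Small Space}\label{sec:match}

We rely on two published matching algorithms. In both, our patterns are fragments of $T$, each given by its position and length.

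\begin{theorem}[Galil and Seiferas~\cite{GS83}]\label{th:gs}
All occurrences of a pattern of length at most $n$ in a text of length $n$ can be reported from left to right in $O(n)$ time and $O(1)$ words, deterministically and using only equality tests between symbols.
\end{theorem}

In particular, one test ``$\LPF[i]\ge\ell$'' costs $O(n)$ time and $O(1)$ words. It is true if $\ell\le0$ and false if $i+\ell>n+1$. Otherwise it asks whether $T[i,i+\ell)$ occurs before position $i$.

\begin{theorem}[Fischer et al.~\cite{FGGK15}]\label{th:fggk}
In the word RAM, given a read-only text of length $n$ and $s$ read-only patterns of total length $m$, the leftmost occurrence of every pattern can be found w.h.p.\ in $O(n\log n+m)$ time and $O(s)$ words.
\end{theorem}

This lets us run many tests at once.

\begin{lemma}\label{lem:batch}
Given $s\le n$ positions whose LPF values sum to $\Lambda$, we can compute $\LPF$ and $\src$ at all of them w.h.p.\ in $O((n\log n+\Lambda)\log n)$ time and $O(s)$ words.
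\end{lemma}
\begin{proof}
For each position $i$, find the largest $\ell$ with $\LPF[i]\ge\ell$ by doubling followed by binary search. The searches proceed in $O(\log n)$ parallel rounds, each served by one call to Theorem~\ref{th:fggk}. No tested length exceeds $2\LPF[i]+1$, so each call has $m\le2\Lambda+s$. The test with $\ell=\LPF[i]$ returns $\src[i]$.
\end{proof}

Theorem~\ref{th:fggk} is our only use of randomness. We call it polynomially many times, so w.h.p.\ all calls succeed. The analyses below assume that they do.

\section{Counting Irreducible LPF Values}\label{sec:count}

In this section we show that irreducible values are few, and that large ones are fewer still. Bounds of this kind go back to K\"arkk\"ainen et al.~\cite{KMP09} for the LCP array. Kempa and Kociumaka expressed them in terms of $\delta$ by charging to distinct substrings~\cite{KK20}, and also bounded the sum of the irreducible LPF values~\cite{KK24}. We need a $\delta$-sensitive bound for LPF. We prove it by combining their charging idea with heavy paths in two tries, a device familiar from longest common substring algorithms~\cite{CCI18}.

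\begin{lemma}\label{lem:scale}
For every integer $1\le K\le n$, the number of irreducible positions $i$ with $K\le\LPF[i]<2K$ is $O(\min\{\delta,n/K\}\log^2n)$.
\end{lemma}
\begin{proof}
Pad $T$ on both sides with copies of a new symbol $\#$. For a \emph{cut} $x\in[1,n+1]$, let
\[
A_x=T[x-1]\,T[x-2]\cdots T[x-2K],\qquad B_x=T[x,x+2K),
\]
and call $(A_x,B_x)$ the \emph{context} of $x$. At most $4K$ cuts have a context that touches the padding. The number $G$ of distinct contexts therefore satisfies
\[
G\le\min\{n+1,\ d_{4K}+4K\}\le\min\{n+1,\ 8K\delta\},
\]
where $d_{4K}=0$ if $4K>n$.

Build the trie of the strings $A_x$ and the trie of the strings $B_x$. At each internal node, call \emph{heavy} one edge that leads to a child with the most leaves, and call the other edges \emph{light}. Every root-to-leaf path has at most $\log G$ light edges.

Let $i$ be a position counted by the lemma. Put $\ell=\LPF[i]$, $W=T[i,i+\ell)$, $c=T[i-1]$ and $j=\src[i]$. Since $\LPF[i-1]\le\ell$,
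\begin{equation}\label{eq:first}
\text{the leftmost occurrence of $cW$ is at position $i-1$.}
\end{equation}
It follows that $T[j-1]\ne T[i-1]$. By the maximality of $\ell$, we also have $T[j+\ell]\ne T[i+\ell]$. Both statements remain true when one of the symbols is $\#$.

Take any cut $x\in[i,i+\ell]$, and put $a=x-i$ and $a'=i+\ell-x$. Both are smaller than $2K$, so the context of $x$ contains $cW$. By (\ref{eq:first}), $x$ is the leftmost cut with its context. Let $e$ be the edge by which $A_x$ leaves depth $a$, and let $e'$ be the edge by which $B_x$ leaves depth $a'$. We charge the pair $(i,x)$ according to three cases.

\emph{Case 1: $e$ is light.} Charge the context of $x$ together with $a$. The context determines $x$, and then $i=x-a$. There are at most $G\log G$ such charges.

\emph{Case 2: $e$ is heavy and $e'$ is light.} Charge the context of $x$ together with $a'$. This determines $x$ and $E[i]=x+a'$. It thus determines $i$, because distinct irreducible positions have distinct values of $E$. There are at most $G\log G$ such charges.

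\emph{Case 3: both are heavy.} Let $y=j+a$. The strings $A_y$ and $A_x$ share exactly $a$ leading symbols, and $B_y$ and $B_x$ share exactly $a'$. So $A_y$ leaves depth $a$, and $B_y$ leaves depth $a'$, by light edges. Charge the context of $y$ together with $(a,a')$. These data determine $W$. They also determine $c$, which labels the heavy edge at depth $a$ on the path of $A_y$. By (\ref{eq:first}) they determine $i$, and then $x=i+a$. There are at most $G\log^2G$ such charges.

Each counted position forms more than $K$ pairs $(i,x)$. Hence there are at most $G(2\log G+\log^2G)/K$ counted positions.
\end{proof}

Let $I(K)$ be the number of irreducible positions with value at least $K$. Define $\rho(0)=\delta$, and $\rho(K)=\min\{\delta,n/K\}$ for $K\ge1$. A position with value $0$ is either $n+1$ or the first occurrence of a symbol, so there are at most $\delta+1$ of them. Summing Lemma~\ref{lem:scale} over the ranges $[K,2K),[2K,4K),\dots$ gives:

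\begin{corollary}\label{cor:count}
For $0\le K\le n$, we have $I(K)=O(\rho(K)\log^3n)$. The sum of all irreducible values is $O(n\log^3n)$.
\end{corollary}

\section{Enumerating Irreducible LPF Values}\label{sec:enum}

This section contains our main tool. The irreducible positions are the places where the monotone function $E$ increases. They can therefore be located by many independent binary searches, which Lemma~\ref{lem:batch} runs together.

Consider the following implicit binary tree of height $\lceil\log n\rceil$. Its root is the interval of positions $(1,n+1]$. A node $(x,y]$ with $y-x\ge2$ is split at its \emph{midpoint} $\lfloor(x+y)/2\rfloor$ into two children. The leaves are the intervals $(i-1,i]$. Given a threshold $K\ge0$, call $(x,y]$ \emph{active} if
\[
E[x]<E[y]\qquad\text{and}\qquad E[y]-x-1\ge K.
\]
A leaf $(i-1,i]$ is active exactly when $i$ is irreducible and $\LPF[i]\ge K$. Since $E$ is monotone, all ancestors of an active node are active.

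Algorithm~\ref{alg:enum} works in \emph{phases}, one for each iteration of its outer loop. A phase descends the tree level by level and keeps only the leftmost $b$ active nodes that end after the part already processed. With each node $(x,y]$ we store $E[x]$, $E[y]$ and $\src[y]$. To split a node we thus need to evaluate only its midpoint.

\begin{algorithm}[ht]
\caption{\texttt{Enumerate}$(K)$}\label{alg:enum}
\begin{algorithmic}[1]
\State $p\gets1$ \Comment{Positions up to $p$ are done}
\While{$p\le n$}
  \State $q\gets n+1$ \Comment{This phase covers $(p,q]$}
  \State $\mathcal L\gets$ the list containing the root if it is active, and the empty list otherwise
  \While{$\mathcal L$ contains an internal node}
    \State evaluate the midpoints of the internal nodes of $\mathcal L$ \Comment{Lemma~\ref{lem:batch}}\label{l:eval}
    \State replace each internal node by its active children with right end $>p$
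    \If{$|\mathcal L|>b$}
      \State keep the leftmost $b$ nodes, and set $q$ to the right end of the last of them\label{l:cut}
    \EndIf
  \EndWhile
  \For{each leaf $(i-1,i]$ of $\mathcal L$, from left to right}
    \State \textbf{output} $(i,\LPF[i-1],\LPF[i],\src[i])$
  \EndFor
  \State $p\gets q$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:enum}
For $0\le K\le n$, Algorithm~\ref{alg:enum} reports the irreducible positions with value at least $K$, in increasing order, using $O(b)$ words. It runs in $O(1+\rho(K)\log^4n/b)$ phases of $O(n\log^5n)$ time each.
\end{lemma}
\begin{proof}
\emph{Correctness and completeness.} During a phase, the nodes of $\mathcal L$ are active, disjoint and sorted, and their right ends lie in $(p,q]$. Moreover, every active leaf in $(p,q]$ descends from a node of $\mathcal L$. Splitting preserves this invariant, because the ancestors of such a leaf are active and end after $p$. Line~\ref{l:cut} preserves it because the dropped nodes lie to the right of the new $q$. So the phase reports exactly the active leaves in $(p,q]$. The intervals $(p,q]$ of successive phases are nonempty and partition $(1,n+1]$.

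\emph{Complexity: number of phases.} A phase that never executes Line~\ref{l:cut} is the last one. In any other phase, the last execution of that line exhibits $b$ active nodes whose right ends lie in the final interval $(p,q]$. These intervals are disjoint, so there are at most $1+A/b$ phases, where $A$ is the number of active nodes in the tree.

Every active node $(x,y]$ contains an irreducible position. The last one, $i$, satisfies $E[i]=E[y]$. Nodes of equal depth are disjoint, so each depth has at most $I(0)$ active nodes. This suffices for $K=0$. For $K\ge1$, each depth has at most $\min\{I(0),2n/K\}$ active nodes with $y-x>K/2$. An active node with $y-x\le K/2$ has
\[
\LPF[i]\ge E[y]-y\ge K+1-(y-x)>K/2,
\]
so each depth has at most $I(\lceil K/2\rceil)$ of those. By Corollary~\ref{cor:count}, $A=O(\rho(K)\log^4n)$.

\emph{Complexity: cost of a phase.} Line~\ref{l:eval} is executed at most $\lceil\log n\rceil$ times, each time on at most $b$ disjoint active nodes. If $\mu$ is the midpoint of such a node $(x,y]$ and $i$ is its last irreducible position, then
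\[
\LPF[\mu]\le E[y]-x=E[i]-x\le\LPF[i]+(y-x).
\]
By disjointness and Corollary~\ref{cor:count}, the values evaluated in one call sum to $O(n\log^3n)$. Lemma~\ref{lem:batch} then takes $O(n\log^4n)$ time and $O(b)$ words. The list never holds more than $2b$ nodes.
\end{proof}

\section{Building the LZ77 Parse}\label{sec:lz}

The phrases of the parse depend on each other, but the irreducible positions do not, and they determine the whole LPF array. We run \texttt{Enumerate}$(0)$ and consume its output as it is produced.

We keep the start $p$ of the next phrase and the last reported position $i_0$, together with $E[i_0]$ and $\src[i_0]$. Initially $p=i_0=1$ and $E[i_0]=1$. When a position $i$ is reported, we repeat the following step while $p<i$.
\begin{itemize}
\item If $E[i_0]=p$, output the literal $T[p]$ and increment $p$.
\item Otherwise, output the phrase of length $E[i_0]-p$ with source $\src[i_0]+p-i_0$, and set $p\gets E[i_0]$.
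\end{itemize}
We then set $i_0\gets i$. After the enumeration ends, we run the same loop once more with $i=n+1$.

At every step $i_0\le p<i$, and no irreducible position lies in $(i_0,p]$. Hence $E[p]=E[i_0]$, and the phrase has the right length. A non-literal phrase is a suffix of $T[i_0,E[i_0])$, so its source is valid. The loop adds $O(n)$ time and $O(1)$ words to the cost of Lemma~\ref{lem:enum}. This proves:

\begin{theorem}\label{th:lz}
In the word RAM, for every $1\le b\le n$, the LZ77 parse of a read-only text can be written from left to right, w.h.p., using $O(b)$ words and
\[
O\!\left(n\log^5n+\frac{n\delta}{b}\log^9n\right)\subseteq\Ot\!\left(n+\frac{nz}{b}\right)
\]
time. The algorithm does not need to know $\delta$ or $z$.
\end{theorem}

\section{A Matching Lower Bound}\label{sec:lb}

We now show that Theorem~\ref{th:lz} is optimal up to polylogarithmic factors, using the method of Borodin and Cook~\cite{BC82}. We assume only that one step reads at most one text symbol, and that the state of the algorithm between steps fits in $S$ bits. If a step may read a word of packed symbols, the bound weakens by a factor $O(\log n)$.

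\begin{theorem}\label{th:lb}
Let $n$ be large enough, $1\le k\le n/8$ and $S\ge\log n$. Suppose that a randomized algorithm uses $S$ bits and at most $\tau$ steps. Suppose also that it writes the LZ77 parse from left to right, correctly with probability at least $2/3$, on every text of length $n$ with at most $2k+1$ distinct symbols and $z\le5k+2$. Then $\tau=\Omega(n+nk/S)$.
\end{theorem}
\begin{proof}
\emph{The input.} Let $m=n-2k$. Let $X$ be a uniformly random string of length $m$ that contains each of the letters $1,\dots,k$ once and has $0$ elsewhere. Put
\[
T=X\,\$_1\,1\,\$_2\,2\cdots\$_k\,k,
\]
where the $\$_j$ are new symbols. In $X$, each letter is a literal, and each of the at most $k+1$ runs of zeros takes at most two phrases. Each symbol after $X$ is a phrase by itself. So $z\le5k+2$. The only possible source of the second occurrence of letter $j$ is its position in $X$. A correct run therefore outputs the positions of $1,\dots,k$ in $X$, in this order.

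By averaging, we can fix the random bits used at every step so that the algorithm is correct on at least $2/3$ of these inputs.

\emph{Finding prescribed letters.} Fix $t$ letters. A procedure that adaptively reads $u\le m$ distinct cells of $X$ sees all $t$ letters with probability at most $(u/m)^t$. Indeed, whatever cells it chooses, the symbols it reads are distributed like the first $u$ symbols of $X$. The probability is thus $\binom ut/\binom mt\le(u/m)^t$. A procedure that outputs $t$ positions can also read them. Consequently,
\begin{equation}\label{eq:find}
\Pr[\text{$u$ steps output the positions of $t$ fixed letters}]\le\left(\frac{u+t}{m}\right)^{t}.
\end{equation}
With $t=1$ and $u=\tau$, this gives $\tau\ge2m/3-1=\Omega(n)$.

\emph{Stages.} We may assume $\tau\le n^2$. Let $t=S+2\lceil\log n\rceil+1=O(S)$. If $t>k/2$, then $nk/S=O(n)$ and we are done. So assume $t\le k/2$, which implies $t\le m/8$.

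Cut the computation into stages of $u=\lfloor m/8\rfloor$ steps. A \emph{configuration} consists of a stage number, a state, and the length of the text prefix covered by the phrases written so far. There are at most $n^2\,2^S(n+1)$ configurations. A configuration fixes the behavior of the stage as a function of the input. It also fixes which $t$ letters are next in the output. By (\ref{eq:find}), the stage started from it outputs the positions of those letters with probability at most $4^{-t}$.

Since $n^2\,2^S(n+1)\,4^{-t}<2/3$, there is an input on which the algorithm is correct and every stage outputs fewer than $t$ of the $k$ positions. This run has more than $k/t\ge2$ stages. Hence $\tau\ge(k/t-1)u\ge ku/(2t)=\Omega(nk/S)$.
\end{proof}

Taking $S=\Theta(b\log n)$ gives contribution (\ref{c2}).

\section{Computing the Substring Complexity}\label{sec:delta}

By Lemma~\ref{lem:hist}(i), it suffices to produce $h_0,h_1,\dots$ in order. A running sum then gives each $d_k$, and a running maximum gives $\delta$. The difficulty is that the histogram does not fit in memory, while the enumerator lists positions in text order and not by value. As in~\cite{PR19}, we rerun the enumerator once for each block of the output. Here, however, later runs are cheaper than earlier ones.

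Put $h_{-1}=0$. By Lemma~\ref{lem:hist}(ii),
\[
\Delta_k:=h_k-h_{k-1}=\bigl|\{i\text{ irreducible}:\LPF[i-1]=k\}\bigr|-\bigl|\{i\text{ irreducible}:\LPF[i]=k-1\}\bigr|.
\]
Call $k\in[0,n]$ an \emph{event} if one of these two sets is nonempty. If $k$ is not an event, then $\Delta_k=0$. Each irreducible position $i$ contributes to the two events $\LPF[i-1]$ and $\LPF[i]+1$. Since $\LPF[i-1]\le\LPF[i]$, an event that is at least $k$ receives contributions only from positions with $\LPF[i]\ge k-1$.

We proceed in \emph{passes}. A pass starts at a value $k$, initially $0$, when $h_0,\dots,h_{k-1}$ have already been produced. It runs \texttt{Enumerate}$(\max\{k-1,0\})$ and keeps, in a balanced search tree, the $b$ smallest events that are at least $k$, each with the sum of its contributions. Whenever the tree holds more than $b$ events, we discard the largest. A discarded event has $b$ smaller events in the tree from then on, so the events that remain at the end have lost no contribution.

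If $b$ events remain and the largest is $k'$, we produce $h_k,\dots,h_{k'}$ and start the next pass at $k'+1$, unless $k'=n$. If fewer remain, we produce the rest of the histogram and stop. Producing the output takes $O(n)$ time overall.

We now count phases. At most two passes start at $k\le1$, and each takes $\Ot(1+\delta/b)$ phases. Fix a power of two $K$ with $2\le K\le n$, let $\rho=\rho(K)$, and consider the passes that start in $[K,2K)$. Every pass but the last advances $k$ by at least $b$, and consumes $b$ of the at most $2I(K-1)=\Ot(\rho)$ events that are at least $K$. So there are $\Ot(1+\min\{K,\rho\}/b)$ such passes. By Lemma~\ref{lem:enum}, each takes $\Ot(1+\rho/b)$ phases. Since $\rho\le\delta$ and $\rho K\le n$, the product is
\[
\Ot\!\left(1+\frac\rho b+\frac{\rho\min\{K,\rho\}}{b^2}\right)\subseteq\Ot\!\left(1+\frac\delta b+\frac{\min\{\delta^2,n\}}{b^2}\right).
\]
There are $O(\log n)$ values of $K$. Each phase takes $\Ot(n)$ time, including at most $2b$ updates of the search tree. We have shown:

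\begin{theorem}\label{th:delta}
In the word RAM, for every $1\le b\le n$, the values $d_1,\dots,d_n$ and $\delta$ can be computed w.h.p.\ using $O(b)$ words and $\Ot(n+n\delta/b+n\min\{\delta^2,n\}/b^2)$ time.
\end{theorem}

The memory can also be adapted to the text without knowing $\delta$. Fix a constant $c\ge0$. For $b\ge\delta/\log^cn$, the algorithms of Theorems~\ref{th:lz} and~\ref{th:delta} finish within a fixed polylogarithmic number of phases. We try $b=1,2,4,\dots$, discarding the output and giving up once that number is exceeded. We then repeat the first successful run with its output enabled. The number of phases depends only on $T$ and $b$, so the repetition is equally short.

\begin{corollary}\label{cor:small}
For every constant $c\ge0$, the LZ77 parse and $\delta$ can be computed w.h.p.\ in $\Ot(n)$ time and $O(1+\delta/\log^cn)$ words.
\end{corollary}

\section{Substring Complexity with Comparisons Only}\label{sec:cmp}

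Theorem~\ref{th:fggk} relies on fingerprints, which are not available in the comparison model. In this section we keep the same plan, with one pass per block of the histogram and separate treatment of small and large values, but we use deterministic tools only. The main result of the section is the following.

\begin{theorem}\label{th:cmp}
In the comparison model, for every $1\le b\le n$, the values $d_1,\dots,d_n$ and $\delta$ can be computed deterministically using $O(b)$ words and $O(n^2\log n/b)$ time.
\end{theorem}

Divide the positions $[1,n]$ into \emph{blocks} of $b$ consecutive positions, the last of which may be shorter. Values below $2b$ are \emph{small}. The remaining values are divided into \emph{windows} $[k,k+b)$, for $k=2b,3b,\dots$ up to $n$. Throughout, fragments that extend beyond the text are truncated.

Small values are handled by comparing blocks with the rest of the text, in the spirit of~\cite{KKP13,BFGP23}.

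\begin{lemma}\label{lem:smallvalues}
The counters $h_0,\dots,h_{2b-1}$ can be computed in $O(n^2\log(2b)/b)$ time and $O(b)$ words.
\end{lemma}
\begin{proof}
For the block starting at $x$, we compute $\min\{\LPF[i],2b\}$ for each of its positions $i$, and update the counters. Let $U=T[x,x+3b)$. Matches with a source in the same block are given by the LPF array of $U$~\cite{CI08}.

For an earlier block starting at $x'$, build the suffix and LCP arrays of $T[x',x'+3b)\,\#\,U$. Two sweeps of these arrays give, for each $i$, its longest match with a position of the earlier block. All these lengths are exact up to $2b$, so we take the maximum and cap it at $2b$.

After sorting the $O(b)$ symbols involved, each of these constructions takes linear time. Each of the $O(n^2/b^2)$ pairs of blocks thus costs $O(b\log(2b))$ time.
\end{proof}

For large values we use the fact that all the relevant matches of a block contain a common fragment.

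\begin{lemma}\label{lem:window}
Given a block $[x,y)$ and a window $[k,k+b)$, we can find all positions $i$ of the block with $\LPF[i]\in[k,k+b)$, and their values, in $O(n)$ time and $O(b)$ words.
\end{lemma}
\begin{proof}
Let $c=k-b\ge1$. If $i\in[x,y)$ and $\LPF[i]\ge k$, then $T[i,E[i])$ contains the fragment $C=T[y,y+c)$. So if $y+c>n+1$, there is nothing to report. Otherwise, for each occurrence $j<y$ of $C$, define:
\begin{itemize}
\item $\alpha_j$, the length of the longest common suffix of $T[1,j)$ and $T[1,y)$, capped at $b$;
\item $\beta_j$, the length of the longest common prefix of $T[j+c,n+1)$ and $T[y+c,n+1)$, capped at $2b$.
\end{itemize}
For $i\in[x,y)$, let
\[
v_i=\max\{(y-i)+c+\beta_j:\ j<y\text{ is an occurrence of $C$ with }\alpha_j\ge y-i\},
\]
with $v_i=-\infty$ if there is no such $j$.

Each term is the length of a match between position $i$ and the earlier position $j-(y-i)$, so $v_i\le\LPF[i]$. If $\LPF[i]\ge k$, then $j=\src[i]+y-i$ qualifies and gives $v_i\ge\min\{\LPF[i],k+b\}$. Hence $\LPF[i]$ lies in the window if and only if $v_i$ does, and in that case the two are equal.

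Theorem~\ref{th:gs} lists the occurrences $j$ from left to right. Alongside it, we compute $\alpha_j$ and $\beta_j$ for $b$ consecutive values of $j$ at a time. This takes two runs of the Z-algorithm~\cite{Gusfield97} on strings of length $O(b)$, one of them on reversed strings, for $O(n)$ time in total. For each $a\in[0,b]$ we record the largest $\beta_j$ over the occurrences with $\alpha_j=a$. The suffix maxima of this array give all the $v_i$.
\end{proof}

Applying Lemma~\ref{lem:window} to every block and every window would cost $n^3/b^2$. The monotonicity of $E$ lets us skip almost all of these pairs.

\begin{proof}[Proof of Theorem~\ref{th:cmp}]
We first apply Lemma~\ref{lem:smallvalues}. We then process the windows in increasing order, keeping $b$ counters for the current one. By Lemma~\ref{lem:hist}(i), this produces all the $d_k$ in order.

Consider an implicit complete binary tree whose leaves are the blocks, ignoring nodes that cover no position. A node covers an interval $[x,y)$ with $y\le n+1$; let $w=y-x$. Call the node \emph{live} for the window $[k,k+b)$ if
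\begin{equation}\label{eq:live}
E[x]-y<k+b\qquad\text{and}\qquad E[y]-x\ge k.
\end{equation}
These conditions say that $\LPF[x]<k+b+w$ and $\LPF[y]\ge k-w$. By Theorem~\ref{th:gs}, they can be tested in $O(n)$ time. For each window we traverse the tree depth-first, descending only from live nodes, and apply Lemma~\ref{lem:window} at every live leaf that we reach. With heap numbering of the nodes, the traversal needs $O(1)$ words.

\emph{Completeness.} Every $i\in[x,y)$ satisfies $E[x]-y<\LPF[i]\le E[y]-x$. So if $\LPF[i]$ lies in the window, then all nodes covering $i$ are live, and $i$ is counted exactly once.

\emph{Complexity.} For a fixed node, (\ref{eq:live}) confines $k$ to an interval of length $E[y]-E[x]+w+b$. Since $k$ is a multiple of $b$, the node is live for at most
\[
\frac{E[y]-E[x]+w}{b}+2
\]
windows. On one level of the tree, the differences $E[y]-E[x]$ telescope to $n$, the widths sum to $n$, and there are at most $\lceil n/b\rceil$ nodes. Each level therefore contributes $O(n/b)$ live pairs (node, window) over the whole algorithm.

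The tree has $O(\log(2n/b))$ levels. Every tested node is the root or a child of a live node. The tests and the calls to Lemma~\ref{lem:window} thus take $O(n^2\log(2n/b)/b)$ time. Adding the cost of Lemma~\ref{lem:smallvalues} gives $O(n^2\log n/b)$.
\end{proof}

Finally, $\delta=n$ holds exactly when all symbols of $T$ are distinct. As noted in~\cite{BFGP23}, Yao's bound~\cite{Yao94} therefore shows that comparison-based algorithms with $O(b)$ words need $\Omega(n^{2-o(1)}/b)$ time. Theorem~\ref{th:cmp} meets this bound, up to the factor $n^{o(1)}$, for every $b$.

\end{document}
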